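\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\newcommand{\Ori}{{\sc $R$-Orientation}}
\newcommand{\SOri}{{\sc Scaled $R$-Orientation}}
\newcommand{\pin}{\mathrm{in}}
\newcommand{\pout}{\mathrm{out}}
\newcommand{\co}[1]{\overline{#1}}

\begin{document}

\title{Complexity of the Orientation Problem with Asymmetric Connectivity Requirements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $R$-Orientation problem, we wish to orient an undirected graph so that there are $R(u,v)$ arc-disjoint paths from $u$ to $v$ for every ordered pair $u,v$ of terminals. Nash-Williams' strong orientation theorem solves the problem for symmetric $R$. For the rooted case, with $k$ paths from a root to each of $t$ terminals, B\'erczi, H\"orsch, Imolay and Schwarcz (2025) proved NP-hardness for every fixed $t\ge 4$, which left $t=2,3$ open. We settle these cases by classifying all requirement functions up to scaling. Call $R$ conservative if, for every partition of the terminals into three parts, the largest requirements entering the parts have the same sum as the largest requirements leaving them. For conservative $R$ we prove that the obvious cut condition is sufficient and that an orientation can be found in polynomial time; this extends Nash-Williams' theorem. For every other fixed $R$, deciding whether $kR$ can be met is NP-complete, and maximizing $k$ has no polynomial-time approximation scheme unless P${}={}$NP.
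\end{abstract}

\section{Introduction}

An \emph{orientation} of an undirected graph is obtained by giving each edge a direction. A \emph{requirement function} on a finite set $T$ of \emph{terminals} is a function $R:T\times T\rightarrow \mathbb{N}_0$ with $R(v,v)=0$ for all $v$. An \emph{$R$-orientation} of a graph containing $T$ is an orientation that has $R(u,v)$ arc-disjoint directed paths from $u$ to $v$ for all $u,v\in T$. Paths that serve different pairs may share arcs.

Our subject is the following problem.

\begin{quote}
\fbox{~\begin{minipage}{0.85\textwidth}
\Ori

\emph{Instance:} An undirected graph $G=(V,E)$; a set $T\subseteq V$; a requirement function $R$ on $T$.

\emph{Question:} Does $G$ have an $R$-orientation?
\end{minipage}~}
\end{quote}

There is an obvious necessary condition. For $X\subseteq V$, write $\co{X}=V\setminus X$ and
\[
h(X)=\max\{R(u,v):\ u\in T\setminus X,\ v\in T\cap X\},
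\]
where the maximum of the empty set is $0$. An $R$-orientation has at least $h(X)$ arcs entering $X$ and at least $h(\co X)$ arcs leaving it. So the number $d_G(X)$ of edges between $X$ and $\co X$ must satisfy the \emph{cut condition}
\begin{equation}\label{eq:cut}
d_G(X)\ge h(X)+h(\co X)\qquad\text{for all }X\subseteq V.
\end{equation}

The strong orientation theorem of Nash-Williams \cite{NW} says that (\ref{eq:cut}) is sufficient when $R$ is symmetric. Frank, Kir\'aly and Kir\'aly \cite{FKK} solved the case of a $k$-arc-connected orientation with larger requirements, possibly unequal, in the two directions between one pair of vertices. Frank \cite{Frank80} solved the case of $k$ paths from a root to \emph{every} vertex of the graph. In general, \Ori{} is NP-complete \cite{FKK,Horsch}.

Kir\'aly and Lau \cite{KL} introduced {\sc Steiner Rooted Orientation}, which asks for $k$ arc-disjoint paths from a root to each of $t$ other terminals. It models multicast in an undirected network. They proved it NP-complete when $k$ and $t$ are part of the input. B\'erczi, H\"orsch, Imolay and Schwarcz \cite{BHIS} recently showed that \Ori{} is fixed-parameter tractable when parameterized by the sum of all requirements. They also showed that {\sc Steiner Rooted Orientation} is NP-hard for every fixed $k\ge 2$ and for every fixed $t\ge 4$. The case $t=1$ is Menger's theorem, so their results leave $t=2$ and $t=3$ open.

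These two cases belong to a wider question: which patterns of requirements remain tractable when the requirements are large? To state it precisely, fix $T$ and $R$, and let only the graph and a multiplier vary.

\begin{quote}
\fbox{~\begin{minipage}{0.85\textwidth}
\SOri{} (for fixed $T$ and $R$)

\emph{Instance:} An undirected graph $G=(V,E)$ with $T\subseteq V$; a positive integer $k$.

\emph{Question:} Does $G$ have a $kR$-orientation?
\end{minipage}~}
\end{quote}

We determine the complexity of this problem for every $R$. The answer depends on a single identity.

\begin{definition}
A requirement function $R$ on $T$ is \emph{conservative} if every partition of $T$ into three nonempty sets $A_1,A_2,A_3$ satisfies
\begin{equation}\label{eq:cons}
h(A_1)+h(A_2)+h(A_3)=h(\co{A_1})+h(\co{A_2})+h(\co{A_3}).
\end{equation}
\end{definition}

For conservative $R$ we prove that the cut condition is sufficient. This gives a polynomial-time algorithm even when $T$ and $R$ are part of the input. For every other $R$, the cut condition is not sufficient for $2R$, the problem \SOri{} is NP-complete, and the largest feasible $k$ is NP-hard to approximate within some constant factor. In particular, {\sc Steiner Rooted Orientation} is hard already for $t=2$.

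Symmetric functions are conservative. So are the following, in which all requirements not mentioned are zero.
\begin{enumerate}
\item Any three values $R(x,y)$, $R(y,z)$, $R(z,x)$ around a directed triangle.
\item Any function that is symmetric except on one pair $s,t$, provided that both $R(s,t)$ and $R(t,s)$ are at least as large as all other values. This includes the case from \cite{FKK} above.
\item $R(s,u)=R(u,t)=k$ for all $u$ in a set $U$ disjoint from $\{s,t\}$. If the requirements towards $t$ are dropped, this becomes the NP-hard rooted problem.
\end{enumerate}

For the positive result, we show that the asymmetry of a conservative function is described by a demand function on the vertices, with at most two positive and two negative values. We represent the demands by auxiliary edges and apply Nash-Williams' odd-vertex pairing theorem to the enlarged graph. One choice of auxiliary edges need not serve all cuts, but two choices do, and the two resulting pairings can be respected at once. The idea of combining several pairings in one orientation comes from Kir\'aly and Szigeti \cite{KS}.

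For the negative result, we combine three families of paths into one flow with values in a hexagon, and use this flow to encode three-dimensional matchings. Reductions from three-dimensional matching have been used for packing Steiner trees with few terminals \cite{CS,CLLM}. The difficulty here is different, since paths to different terminals may share arcs and a feasible orientation need not contain $k$ disjoint trees.

Section~\ref{sec:prelim} fixes notation and states the three known results that we use. Section~\ref{sec:positive} deals with conservative requirements. In Section~\ref{sec:hex} we construct a graph with three terminals that encodes a matching instance. In Section~\ref{sec:dichotomy} we adapt this graph to every non-conservative $R$ and obtain the dichotomy. Section~\ref{sec:open} lists open problems.

\section{Further Notation and Known Results}\label{sec:prelim}

Graphs are finite and loopless. They may have parallel edges, which are listed individually in the input. For graphs $G$ and $F$ on the same vertex set, $G+F$ has the edges of both. We write $\lambda_G(u,v)$ for the minimum of $d_G(X)$ over sets $X$ separating $u$ and $v$. In a digraph $D$, the numbers of arcs entering and leaving $X$ are $d^-_D(X)$ and $d^+_D(X)$. For a function $b$ on the vertices, $b(X)=\sum_{v\in X}b(v)$.

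We extend $R$ by zero to all pairs of vertices. This does not change $h$, and $h(X)$ depends only on $X\cap T$. Throughout, $K$ is the largest value of $R$. By Menger's theorem, an orientation $D$ is an $R$-orientation if and only if $d^-_D(X)\ge h(X)$ for all $X\subseteq V$.

A pair of vertices that enters $X\cup Y$ or $X\cap Y$ also enters $X$ or $Y$. Hence
\begin{equation}\label{eq:max}
\max\{h(X\cup Y),\,h(X\cap Y)\}\le \max\{h(X),\,h(Y)\}.
\end{equation}

A \emph{pairing} of a graph $H$ is a set $M$ of new edges that forms a perfect matching on the odd-degree vertices of $H$.

\begin{lemma}[Nash-Williams \cite{NW}]\label{lem:pairing}
Every graph $H$ has a pairing $M$ such that
\[
d_M(X)\le d_H(X)-2\lfloor \lambda_H(u,v)/2\rfloor
\]
whenever $X$ separates $u$ and $v$.
\end{lemma}

Such a pairing can be found in polynomial time \cite{Gabow}; see also \cite{BIKKS}. We need this only to construct orientations, and not to decide whether they exist.

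The next lemma is a form of Hakimi's theorem on orientations with given degrees. We include the standard argument.

\begin{lemma}[Hakimi \cite{Hakimi}]\label{lem:hakimi}
Let $G=(V,E)$ be a graph and let $\beta:V\rightarrow\mathbb{Z}$. Suppose that $\beta(v)\equiv d_G(v)\pmod 2$ for all $v$, and $|\beta(X)|\le d_G(X)$ for all $X\subseteq V$. Then one can find in polynomial time an orientation $D$ with $d^-_D(X)-d^+_D(X)=\beta(X)$ for all $X\subseteq V$.
\end{lemma}

\begin{proof}
Taking $X=V$ gives $\beta(V)=0$. By the max-flow min-cut theorem, $G$ has an integer flow with net inflow $\beta(v)$ at each vertex $v$ and at most one unit on each edge. Orient the edges that carry flow in its direction. The remaining edges have even degree at every vertex, so they can be split into cycles, which we orient cyclically. This gives the equality for single vertices, and summing gives it for sets.
\end{proof}

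An instance of {\sc 3-Dimensional Matching} (3DM) consists of disjoint sets $U_1,U_2,U_3$ of \emph{elements}, each of size $n$, and a set $Q\subseteq U_1\times U_2\times U_3$ of \emph{triples}. A \emph{matching} is a set of pairwise disjoint triples. It is \emph{perfect} if it has size $n$.

\begin{lemma}[Petrank \cite{Petrank}]\label{lem:petrank}
There are constants $B$ and $\gamma>0$ with the following property. Among instances of 3DM in which each element is in at most $B$ triples, it is NP-hard to distinguish those with a perfect matching from those in which every matching has size at most $(1-\gamma)n$.
\end{lemma}

\section{Reduction to Symmetric Requirements}\label{sec:positive}

Define the \emph{demand} of a vertex $v$ by
\[
b(v)=h(\{v\})-h(V\setminus\{v\}).
\]
Let $W^+$ and $W^-$ be the sets of vertices of positive and negative demand, and let $W=W^+\cup W^-$. We first show that the demands account for all the asymmetry of a conservative function.

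\begin{lemma}\label{lem:demand}
The function $R$ is conservative if and only if
\begin{equation}\label{eq:modular}
h(X)-h(\co X)=b(X)\qquad\text{for all }X\subseteq V.
\end{equation}
If it is conservative, then $b(V)=0$, $|W^+|\le 2$ and $|W^-|\le 2$.
\end{lemma}

\begin{proof}
Let $g(X)=h(X)-h(\co X)$. Then $g(\emptyset)=0$ and $g(\co X)=-g(X)$. Equation (\ref{eq:cons}) therefore says that $g(A_1)+g(A_2)=g(A_1\cup A_2)$, and it holds automatically if one of the parts is empty. As $g(X)$ depends only on $X\cap T$, the function $R$ is conservative exactly when $g$ is additive on disjoint subsets of $V$. This is (\ref{eq:modular}).

Suppose that (\ref{eq:modular}) holds. Then $b(V)=0$. If $K=0$, all demands are zero. Otherwise choose $u,v$ with $R(u,v)=K$. Since $h(\{v\})=h(V\setminus\{u\})=K$, we have $b(v)\ge 0$ and $b(u)\le 0$. Every set $Y$ with $u\in Y$ and $v\notin Y$ has $h(\co Y)=K$, and so
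\[
h(Y)=K+b(Y).
\]
Let $w,w'$ be distinct vertices outside $\{u,v\}$, and put $Y=\{u,w\}$ and $Y'=\{u,w'\}$. If $w,w'\in W^+$, then $h(Y\cup Y')$ exceeds both $h(Y)$ and $h(Y')$. If $w,w'\in W^-$, then $h(Y\cap Y')$ exceeds both. Each case contradicts (\ref{eq:max}). So each of $W^+$ and $W^-$ has at most one vertex outside $\{u,v\}$. Since $u\notin W^+$ and $v\notin W^-$, the bounds follow.
\end{proof}

Both bounds can be attained together. Take $R(s_i,t_j)=2$ for $i,j\in\{1,2\}$, and requirement $1$ in both directions between $s_1,s_2$ and between $t_1,t_2$. Then (\ref{eq:modular}) holds with $b(s_i)=-1$ and $b(t_j)=1$. Such examples are the reason for having two graphs in the next lemma.

\begin{lemma}\label{lem:two}
Let $R$ be conservative. There are graphs $F_1,F_2$ on $V$ such that:
\begin{enumerate}
\item $d_{F_i}(v)=|b(v)|$ for all $v\in V$ and $i=1,2$;
\item $d_{F_i}(X)\ge |b(X)|$ for all $X\subseteq V$ and $i=1,2$;
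\item for each $X\subseteq V$ there is an $i$ with $d_{F_i}(X)=|b(X)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $b(V)=0$, we can build a graph $F$ with degrees $|b(v)|$ greedily, by repeatedly joining a vertex of $W^-$ to a vertex of $W^+$ when both still need edges. Direct all edges of such a graph from $W^-$ to $W^+$. Then $b(X)$ is the number of arcs entering $X$ minus the number leaving it. So $d_F(X)\ge|b(X)|$, with equality unless some arc enters $X$ and some arc leaves it. In that exceptional case, $X$ splits both $W^+$ and $W^-$.

If $|W^+|\le 1$ or $|W^-|\le 1$, the exceptional case cannot occur, and we take $F_1=F_2=F$.

Otherwise let $W^-=\{s_1,s_2\}$ and $W^+=\{t_1,t_2\}$. Build $F_i$ by first adding $\min\{|b(s_1)|,b(t_i)\}$ edges between $s_1$ and $t_i$, and then continuing greedily. Suppose that $X$ splits both $W^+$ and $W^-$. After complementing $X$ if necessary, $X\cap W=\{s_1,t_i\}$ for some $i$. In $F_i$, either all arcs from $s_1$ go to $t_i$, or all arcs into $t_i$ come from $s_1$. So either no arc leaves $X$ or no arc enters it, and $d_{F_i}(X)=|b(X)|$.
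\end{proof}

The purpose of the auxiliary edges is explained by the identity
\begin{equation}\label{eq:sym}
h(X)+h(\co X)+|b(X)|=2\max\{h(X),h(\co X)\},
\end{equation}
which follows from (\ref{eq:modular}). Its right-hand side is what the cut condition asks of $X$ for the symmetric requirements $\max\{R(u,v),R(v,u)\}$.

\begin{lemma}\label{lem:main}
Let $R$ be conservative, and let $F_1,F_2$ be as in Lemma~\ref{lem:two}. The following are equivalent:
\begin{enumerate}
\item[(a)] $G$ has an $R$-orientation;
\item[(b)] $G$ satisfies the cut condition (\ref{eq:cut});
\item[(c)] $\lambda_{G+F_i}(u,v)\ge 2R(u,v)$ for all distinct $u,v\in V$ and $i=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have already seen that (a) implies (b). Assume (b), and let $X$ separate $u$ and $v$. By Lemma~\ref{lem:two} and (\ref{eq:sym}),
\[
d_G(X)+d_{F_i}(X)\ge h(X)+h(\co X)+|b(X)|\ge 2R(u,v).
\]
This proves (c).

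Now assume (c). The graphs $G+F_1$ and $G+F_2$ have the same set $O$ of odd-degree vertices, namely those $v$ for which $d_G(v)+b(v)$ is odd. Let $M_i$ be a pairing of $G+F_i$ given by Lemma~\ref{lem:pairing}. The union of the perfect matchings $M_1$ and $M_2$ on $O$ is bipartite. So there is a function $\sigma:O\rightarrow\{-1,1\}$ that takes opposite values at the two ends of every edge of $M_1$ and of $M_2$. Set $\sigma(v)=0$ for $v\notin O$. An edge of $M_i$ inside $X$ contributes nothing to $\sigma(X)$, and thus
\[
|\sigma(X)|\le d_{M_i}(X)\qquad\text{for all }X\subseteq V\text{ and }i=1,2.
\]

We claim that every $X\subseteq V$ satisfies
\begin{equation}\label{eq:slack}
|\sigma(X)|\le d_G(X)-h(X)-h(\co X).
\end{equation}
Both sides are zero if $X=\emptyset$ or $X=V$. Otherwise, choose $i$ with $d_{F_i}(X)=|b(X)|$, and choose $u,v$ separated by $X$ with $R(u,v)=\max\{h(X),h(\co X)\}$. By Lemma~\ref{lem:pairing} and (c),
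\[
d_{M_i}(X)\le d_G(X)+|b(X)|-2\max\{h(X),h(\co X)\}.
\]
By (\ref{eq:sym}), the right-hand side equals $d_G(X)-h(X)-h(\co X)$. This proves the claim.

Let $\beta=b+\sigma$. By the definition of $O$, we have $\beta(v)\equiv d_G(v)\pmod 2$ for all $v$. Since $|b(X)|\le h(X)+h(\co X)$, inequality (\ref{eq:slack}) gives $|\beta(X)|\le d_G(X)$ for all $X$. Let $D$ be the orientation of $G$ given by Lemma~\ref{lem:hakimi}. By (\ref{eq:modular}) and (\ref{eq:slack}),
\[
2d^-_D(X)=d_G(X)+\beta(X)=d_G(X)+h(X)-h(\co X)+\sigma(X)\ge 2h(X).
\]
So $D$ is an $R$-orientation.
\end{proof}

The definition of a conservative function involves exponentially many partitions, but it is easy to test.

\begin{lemma}\label{lem:recognize}
Given $T$ and $R$, one can decide in polynomial time whether $R$ is conservative.
\end{lemma}

\begin{proof}
Take $V=T$ and compute $b$. By Lemma~\ref{lem:demand}, we may reject if $b(V)\ne 0$ or $|W|>4$. Otherwise (\ref{eq:modular}) holds if and only if $h(X)\le h(\co X)+b(X)$ for all $X$, because the reverse inequality is the same statement for $\co X$.

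A set $X$ violates this inequality exactly when there are $u\notin X$ and $v\in X$ with $h(\co X)<\theta$, where $\theta=R(u,v)-b(X\cap W)$. Try all choices of $u$, $v$ and $S=X\cap W$ for which $\theta\ge 1$. The condition $h(\co X)<\theta$ says that no arc of the digraph $\{(x,y):R(x,y)\ge\theta\}$ leaves $X$. So a suitable $X$ exists if and only if no vertex of $(W\setminus S)\cup\{u\}$ is reachable from $S\cup\{v\}$ in this digraph.
\end{proof}

We can now state the positive half of the classification.

\begin{theorem}\label{thm:positive}
If $R$ is conservative, then a graph has an $R$-orientation if and only if it satisfies the cut condition. Given $G$, $T$ and a conservative $R$, one can find an $R$-orientation, or conclude that none exists, in polynomial time.
\end{theorem}

\begin{proof}
The first statement is part of Lemma~\ref{lem:main}. If $K>|E|$, there is no $R$-orientation. Otherwise $F_1$ and $F_2$ have at most $2|E|$ edges each, and condition (c) can be tested by maximum flow computations. If it holds, the proof of Lemma~\ref{lem:main} constructs the orientation from two pairings and one application of Lemma~\ref{lem:hakimi}.
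\end{proof}

\section{Expressing Matchings: Hexagonal Flows}\label{sec:hex}

From now on, indices in $\{1,2,3\}$ are taken modulo $3$. We consider graphs with three special vertices, forming the set $Z=\{z_1,z_2,z_3\}$.

A \emph{$Z$-path} in an orientation $D$ is a directed path between two distinct vertices of $Z$ with no inner vertex in $Z$. Let $\pin_j(D)$ be the maximum number of arc-disjoint $Z$-paths ending at $z_j$. Let $\pout_j(D)$ be the maximum number of arc-disjoint $Z$-paths starting at $z_j$.

Put
\[
a_1=(1,1),\qquad a_2=(-1,0),\qquad a_3=(0,-1).
\]
These vectors sum to zero, and any two of them are linearly independent. Let $\mathcal H=\{0,\pm a_1,\pm a_2,\pm a_3\}$. Note that the sum of any subset of $\{a_1,a_2,a_3\}$ lies in $\mathcal H$.

\begin{definition}
A \emph{hexagonal flow} sends a vector of $\mathcal H$ along each edge, so that the net inflow at each vertex outside $Z$ is zero. Sending $a$ from $x$ to $y$ is regarded as the same as sending $-a$ from $y$ to $x$.
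\end{definition}

Consider an instance of 3DM with $m$ triples, in which each element $x$ is in $d_x\le B$ triples. We define a graph $G_0$ whose vertices are $z_1,z_2,z_3$, the elements and the triples. Its edges are as follows:
\begin{itemize}
\item each triple is joined to its three elements;
\item each $x\in U_i$ is joined to $z_i$ by $d_x$ parallel edges, and to $z_{i-1}$ by one edge.
\end{itemize}
There are no edges within $Z$, and each $z_i$ has degree $N=m+n\le (B+1)n$.

Suppose that every edge between $Z$ and an element $x\in U_i$ carries $a_j$ away from its end $z_j$. Then $x$ receives from $Z$ the total
\begin{equation}\label{eq:element}
d_xa_i+a_{i-1}=(d_x-1)a_i-a_{i+1}.
\end{equation}
The two lemmas below rest on the fact that $x$ can pass this total on to its triples only by choosing one of them to receive $-a_{i+1}$.

\begin{lemma}\label{lem:yes}
If the instance has a perfect matching, then $G_0$ has an orientation $D$ in which $\pout_1(D)$, $\pin_2(D)$ and $\pin_3(D)$ all equal $N$.
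\end{lemma}

\begin{proof}
Let each edge at $z_j$ carry $a_j$ away from $z_j$. Let each $x\in U_i$ send $-a_{i+1}$ to the triple of the matching that contains it, and $a_i$ to each of its other triples. By (\ref{eq:element}), flow is conserved at the elements. A triple in the matching receives $-a_2-a_3-a_1=0$, and any other triple receives $a_1+a_2+a_3=0$. So this is a hexagonal flow.

Orient each edge so that the vector it carries is $(1,1)$, $(1,0)$ or $(0,1)$. All edges at $z_1$ now leave $z_1$ and carry $(1,1)$. All edges at $z_2$ enter it and carry $(1,0)$, and all edges at $z_3$ enter it and carry $(0,1)$. The first coordinate is therefore a $0/1$ flow of value $N$ from $z_1$ to $z_2$, and the second is such a flow from $z_1$ to $z_3$. Each flow contains $N$ arc-disjoint paths. These are $Z$-paths, since every vertex of $Z$ is a source or a sink.
\end{proof}

In the converse direction, we make no assumption about which vertex of $Z$ acts as a root. This will allow us to use $G_0$ for every non-conservative $R$.

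\begin{lemma}\label{lem:no}
Let $D$ be any orientation of $G_0$, and define $\delta$ by
\[
\pin_1(D)+\pin_2(D)+\pin_3(D)=2N-\delta.
\]
Then $\delta\ge 0$, and the instance has a matching of size at least $n-3B\delta$.
\end{lemma}

\begin{proof}
For each $j$, choose a family $\mathcal P_j$ of $\pin_j(D)$ arc-disjoint $Z$-paths ending at $z_j$. Send $-a_j$ along each path of $\mathcal P_j$, and add up over $j$. Each family uses an arc at most once, so the result is a hexagonal flow.

Call an edge at $z_i$ \emph{good} if it carries $a_i$ away from $z_i$, and \emph{bad} otherwise. An arc entering $z_i$ can be used only by $\mathcal P_i$, and it is good if it is used. An arc leaving $z_i$ can be used only by $\mathcal P_{i-1}$ and $\mathcal P_{i+1}$. It is good if both use it, since $-a_{i-1}-a_{i+1}=a_i$.

Let $p$ arcs enter $Z$ and $q$ arcs leave it, so that $p+q=3N$. The three families have $I=2N-\delta$ paths in total. Each path uses exactly one arc entering $Z$ and exactly one arc leaving it. Thus $p-I$ entering arcs are unused, and at most $2q-I$ leaving arcs are used fewer than twice. Both of these numbers are nonnegative. The number of bad edges is therefore at most
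\[
(p-I)+(2q-I)\le 2(p-I)+(2q-I)=6N-3I=3\delta.
\]
In particular, $\delta\ge 0$. Call an element \emph{bad} if it is an end of a bad edge, and \emph{good} otherwise. There are at most $3\delta$ bad elements.

Let $x\in U_i$ be good. The vectors that $x$ sends to its $d_x$ triples add up to (\ref{eq:element}). Let $\ell$ be the linear function with $\ell(a_i)=1$, $\ell(a_{i+1})=-1$ and $\ell(a_{i-1})=0$. Its value on (\ref{eq:element}) is $d_x$. Its maximum on $\mathcal H$ is $1$, attained only at $a_i$ and $-a_{i+1}$. So $x$ sends one of these two vectors to each of its triples. As they are linearly independent, exactly one triple receives $-a_{i+1}$. We say that $x$ \emph{chooses} this triple.

Now consider a triple $(x_1,x_2,x_3)$ of good elements. Let $\xi_i=1$ if $x_i$ chooses it, and $\xi_i=0$ otherwise. Since $-a_{i+1}=a_i+a_{i-1}$, the triple receives $a_i+\xi_ia_{i-1}$ from $x_i$. Conservation gives
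\[
\xi_1a_3+\xi_2a_1+\xi_3a_2=0,
\]
and so $\xi_1=\xi_2=\xi_3$. Such a triple is therefore chosen by all of its elements or by none.

The triples that consist of good elements and are chosen by all of them form a matching. An element of $U_1$ is uncovered only if it is bad, or if it chooses a triple containing a bad element of $U_2\cup U_3$. Each bad element thus accounts for at most $B$ uncovered elements of $U_1$. So the matching has size at least $n-3B\delta$.
\end{proof}

\section{Padding and the Dichotomy}\label{sec:dichotomy}

Fix a non-conservative function $R$ on $T$, and a partition $A_1,A_2,A_3$ that violates (\ref{eq:cons}). Replacing $R(u,v)$ by $R(v,u)$ corresponds to reversing all arcs, and it exchanges the two sides of (\ref{eq:cons}). So we may assume that
\begin{equation}\label{eq:surplus}
h(A_1)+h(A_2)+h(A_3)>h(\co{A_1})+h(\co{A_2})+h(\co{A_3}).
\end{equation}
Choose a terminal $z_i\in A_i$ for each $i$.

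We first check that the cut condition can no longer be relied on.

\begin{lemma}\label{lem:insufficient}
Some graph satisfies the cut condition for $2R$ but has no $2R$-orientation.
\end{lemma}

\begin{proof}
Let $p_i=h(A_i)+h(\co{A_i})$. A pair entering $A_i$ leaves another part, and a pair leaving $A_i$ enters another part. Hence $p_i\le p_{i-1}+p_{i+1}$.

Define a graph $G$ on $T$ as follows. For each $i$, join $z_{i-1}$ to $z_{i+1}$ by $p_{i-1}+p_{i+1}-p_i$ edges, and join every other vertex of $A_i$ to $z_i$ by $4K$ edges. Then $d_G(A_i)=2p_i$, and every cut that splits a part has at least $4K$ edges. So the cut condition for $2R$ holds.

A $2R$-orientation $D$ would have $d^-_D(A_i)=2h(A_i)$ and $d^+_D(A_i)=2h(\co{A_i})$ for each $i$. But the parts partition the vertex set, so $\sum_i d^-_D(A_i)=\sum_i d^+_D(A_i)$. This contradicts (\ref{eq:surplus}).
\end{proof}

To use $G_0$, we need to find a rooted requirement inside $R$. Let $e_i^-,e_i^+$, for $i=1,2,3$, be the unit vectors of $\mathbb Z^6$. The \emph{profile} of $R$ is
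\[
\pi=\sum_{i=1}^3\big(h(A_i)\,e_i^-+h(\co{A_i})\,e_i^+\big).
\]
We express it using three kinds of vectors:
\begin{itemize}
\item the \emph{link} from $i$ to $j$, for $i\ne j$, is $e_i^++e_j^-$;
\item the \emph{fork} at $i$ is $e_i^++e_{i-1}^-+e_{i+1}^-$;
\item the \emph{join} at $i$ is $e_i^-+e_{i-1}^++e_{i+1}^+$.
\end{itemize}

\begin{lemma}\label{lem:profile}
The profile $\pi$ is a sum of links and forks, with repetitions allowed and with at least one fork.
\end{lemma}

\begin{proof}
For $\theta=1,\dots,K$, let $L_\theta$ be the bipartite graph, without isolated vertices, that has an edge between $e_i^+$ and $e_j^-$ whenever $i\neq j$ and $R(u,v)\ge\theta$ for some $u\in A_i$ and $v\in A_j$. Then $e_j^-$ is a vertex of $L_\theta$ exactly when $h(A_j)\ge\theta$, and $e_i^+$ is a vertex exactly when $h(\co{A_i})\ge\theta$. So $\pi$ is the sum of the vertices of all the graphs $L_\theta$.

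A minimal set of edges covering the vertices of $L_\theta$ consists of vertex-disjoint stars with one or two edges. The vertices of such a star add up to a link, a fork or a join. So $\pi$ is a sum of these three kinds of vectors. By (\ref{eq:surplus}), the sum has more forks than joins.

It remains to cancel each join against a fork. Let $\{i,j,l\}=\{1,2,3\}$. The fork at $i$ plus the join at $i$ equals the sum of the links from $i$ to $j$, from $j$ to $l$ and from $l$ to $i$. The fork at $i$ plus the join at $j$ equals the sum of the links from $i$ to $j$, from $i$ to $l$ and from $l$ to $j$.
\end{proof}

Fix such a sum, and renumber the parts so that it contains a fork at $1$. We call one such summand the \emph{special} fork. Let $c=h(A_1)+h(A_2)+h(A_3)$. This equals the number of links plus twice the number of forks.

Given an instance of 3DM as in Section~\ref{sec:hex}, we build a graph $G$ from the following \emph{pieces}, which share only the vertices of $Z$:
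\begin{itemize}
\item for the special fork, the graph $G_0$;
\item for each other fork, $N$ claws, each consisting of a new vertex joined to $z_1$, $z_2$ and $z_3$;
\item for each link from $i$ to $j$, $N$ single edges between $z_i$ and $z_j$.
\end{itemize}
Finally, we join each terminal in $A_i\setminus\{z_i\}$ to $z_i$ by $2NK$ parallel edges. As $R$ is fixed, $G$ can be built in polynomial time.

\begin{lemma}\label{lem:padyes}
If the instance has a perfect matching, then $G$ has an $NR$-orientation.
\end{lemma}

\begin{proof}
Orient $G_0$ as in Lemma~\ref{lem:yes}. In a claw for a fork at $i$, direct the edge at $z_i$ towards the centre and the other two edges away from it. Direct the edges for a link from $i$ to $j$ from $z_i$ to $z_j$. In each bundle of $2NK$ parallel edges, direct half of the edges each way. Call the result $D$.

The pieces are edge-disjoint, so their $Z$-paths can be combined. By Lemma~\ref{lem:profile}, for each $j$ we have
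\[
\pin_j(D)\ge Nh(A_j)\qquad\text{and}\qquad \pout_j(D)\ge Nh(\co{A_j}).
\]

We check that $d^-_D(X)\ge Nh(X)$ for every set $X$ of vertices. If $X$ splits some part $A_j$, then it separates the ends of a bundle, and $d^-_D(X)\ge NK$. If $X\cap T=A_j$, then $d^-_D(X)\ge \pin_j(D)$. If $X\cap T=T\setminus A_j$, then $d^-_D(X)\ge\pout_j(D)$. In the remaining cases $h(X)=0$.
\end{proof}

\begin{lemma}\label{lem:padno}
If $G$ has a $kR$-orientation, then the instance has a matching of size at least $n-3Bc(N-k)$.
\end{lemma}

\begin{proof}
Let $D$ be a $kR$-orientation, and fix $j$. Choose $u\in A_i$, with $i\neq j$, and $v\in A_j$ such that $R(u,v)=h(A_j)$. Every path from $u$ to $v$ visits $z_i$ and later $z_j$, so it contains a $Z$-path ending at $z_j$. Therefore $\pin_j(D)\ge kh(A_j)$, and
\[
\sum_j\pin_j(D)\ge kc.
\]

A terminal outside $Z$ has only one neighbour, so each $Z$-path lies within one piece. Hence $\sum_j\pin_j(D)$ is the sum of the corresponding quantities for the pieces. A single edge contributes $1$. A claw contributes at most $2$: it has at most one $Z$-path for each $j$ in a disjoint family, and it has none at all if its three arcs all leave the centre. The piece $G_0$ contributes $2N-\delta$, with $\delta$ as in Lemma~\ref{lem:no}. So
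\[
\sum_j\pin_j(D)\le Nc-\delta.
\]
It follows that $\delta\le c(N-k)$, and Lemma~\ref{lem:no} gives the matching.
\end{proof}

These two lemmas give the negative half of the classification.

\begin{theorem}\label{thm:negative}
Let $R$ be a fixed requirement function that is not conservative. Then \SOri{} is NP-complete, even on simple graphs. Moreover, there is an $\varepsilon>0$ such that, given a simple graph $G$ and an integer $N$, it is NP-hard to distinguish between the following cases:
\begin{enumerate}
\item $G$ has an $NR$-orientation;
\item $G$ has no $kR$-orientation for any integer $k\ge(1-\varepsilon)N$.
\end{enumerate}
\end{theorem}

\begin{proof}
An orientation can be checked by maximum flow computations, so the problem is in NP. Choose $0<\varepsilon<\gamma/(3B(B+1)c)$, and construct $G$ from an instance as in Lemma~\ref{lem:petrank}.

If the instance has a perfect matching, then the first case holds by Lemma~\ref{lem:padyes}. If $G$ has a $kR$-orientation with $k\ge(1-\varepsilon)N$, then $N-k\le\varepsilon(B+1)n$. By Lemma~\ref{lem:padno}, the instance then has a matching of size greater than $(1-\gamma)n$. So the instances of the second kind in Lemma~\ref{lem:petrank} lead to the second case.

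To make $G$ simple, subdivide every edge once. A directed path between terminals uses both halves of an edge or neither, so the feasible values of $k$ do not change.
\end{proof}

Every positive multiple of a conservative function is conservative. Theorems~\ref{thm:positive} and~\ref{thm:negative} and Lemma~\ref{lem:insufficient} therefore yield our main result.

\begin{theorem}\label{thm:dichotomy}
Let $R$ be a requirement function. The cut condition is sufficient for all positive multiples of $R$, in all graphs, if and only if $R$ is conservative. If $R$ is conservative, then \SOri{} is solvable in polynomial time. Otherwise it is NP-complete, and maximizing $k$ has no polynomial-time approximation scheme unless {\rm P}${}={}${\rm NP}.
\end{theorem}

We finish with two applications. The first closes the gap left in \cite{BHIS}.

\begin{corollary}\label{cor:rooted}
For every fixed $t\ge 2$, {\sc Steiner Rooted Orientation} with $t$ terminals besides the root is NP-complete. Maximizing $k$ has no polynomial-time approximation scheme unless {\rm P}${}={}${\rm NP}.
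\end{corollary}

\begin{proof}
Let $R$ be $1$ from the root to each other terminal, and $0$ elsewhere. Let $A_1$ consist of the root, and split the other terminals into two nonempty sets $A_2,A_3$. The two sides of (\ref{eq:cons}) are $2$ and $1$.
\end{proof}

The second application fixes only the pairs that may have a requirement. It shows, for example, that asking for $k$ paths from $s_1$ to $t_1$ and $k$ paths from $s_2$ to $t_2$ is already NP-complete.

\begin{corollary}\label{cor:support}
Fix a digraph $J$ on $T$ with no loops, parallel arcs or isolated vertices. Restrict \Ori{} to functions that are zero outside the arcs of $J$. This problem is solvable in polynomial time if $J$ is a subdigraph of a directed cycle of length $2$ or $3$. Otherwise it is NP-complete.
\end{corollary}

\begin{proof}
With two terminals, every function is conservative. With requirements only around a directed triangle, both sides of (\ref{eq:cons}) equal the sum of the three requirements. So Theorem~\ref{thm:positive} applies in these cases.

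If no two arcs of $J$ have a common tail or a common head, then $J$ is a disjoint union of directed paths and cycles. If it also has no two vertex-disjoint arcs, then it is one of the digraphs just considered. So any other $J$ has two arcs that have a common tail, have a common head, or are vertex-disjoint. By reversal we may assume that their heads are distinct.

Let $R$ be $1$ on these two arcs and $0$ elsewhere. Let $A_2$ and $A_3$ each consist of one of the heads, and let $A_1$ contain all other terminals. The two sides of (\ref{eq:cons}) are $2$ and $1$, and Theorem~\ref{thm:negative} applies.
\end{proof}

\section{Related Open Problems}\label{sec:open}

Define the \emph{defect} of $R$ as the largest absolute difference between the two sides of (\ref{eq:cons}). Theorem~\ref{thm:positive} handles defect zero, while the functions $NR$ in our reduction have defect at least $N$. Is \Ori{} fixed-parameter tractable when parameterized by the defect and the number of terminals? A positive answer would extend the algorithm of \cite{BHIS} to many instances with unbounded requirements. We do not know the answer even for three terminals.

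Our constant $\varepsilon$ is small, and we have not tried to optimize it. It would be interesting to find the best approximation ratio for {\sc Steiner Rooted Orientation} with $t=2$.

\end{document}
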